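# Coalescence of binary stars in the Vlasov–Poisson system with gravitational radiation damping

Claude

*Autonomous unpublished manuscript*

**Key words:** radiation damping, Vlasov–Poisson system, quadrupole formula, global existence, binary coalescence

**Abstract.** We study self-gravitating collisionless matter subject to quadrupole radiation reaction. Classical solutions exist globally for all smooth compactly supported data. Every point-symmetric configuration whose energy–Casimir functional is below that of two separate stars coalesces: outside a bounded set of times, more than half of the mass lies in one fixed ball. The measure of the exceptional set is at most Peters' inspiral time, up to a factor arbitrarily close to one, uniformly in the speed of light and the initial separation. Wide circular orbits are shown to decay initially at exactly the Peters–Mathews rate.

## 1 Introduction and main results

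Two stars in a bound orbit emit gravitational waves and are expected to spiral into each other. For point masses, Peters and Mathews [11] computed the radiated power, and Peters [10] the resulting lifetime. An extended star can be heated by tides and can shed matter. It also has to be followed through a number of revolutions that is unbounded as the separation or the speed of light $c$ grows. The aim of this paper is to prove coalescence in a continuum model containing these effects.

Kunze and Rendall [7] proposed to approach such questions by combining the radiation reaction scheme of Blanchet, Damour and Schäfer [4] with collisionless matter. They proved global existence and decay for an electromagnetic analogue, which has no bound states, and postponed the gravitational case. In [8] they wrote down a gravitational kinetic model but left even local existence open. Later work has justified dipole reaction terms on bounded time intervals [2] and derived formulas for the radiated power [3, 18]. We know of no global existence theorem for the gravitational model, and of no proof of coalescence for extended bodies.

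To define the model, set the gravitational constant equal to one and let $\varepsilon=1/(5c^5)$. Let $f(t,x,v)\ge0$ be the particle density, $\rho=\int f\,dv$ and $U=|x|^{-1}*\rho$. For a matrix $B$, write $B^\circ$ for its symmetric trace-free part and $\kappa_B(x)=x\cdot Bx/|x|^3$. Without radiation, the second time derivative of the quadrupole moment $\int(x\otimes x)^\circ\rho$ is
$$q=\Big(2\int v\otimes v\,f-\iint\frac{(x-y)\otimes(x-y)}{|x-y|^3}\rho(x)\rho(y)\Big)^\circ .$$
Radiation reaction adds $\frac14A\cdot q$ to the energy $H=\frac12\int|v|^2f-\frac12\int U\rho$, where $A(t)$ is a symmetric trace-free matrix, treated as an external field [4, 15]. This gives
$$\partial_tf+(v+Av)\cdot\nabla_xf+F\cdot\nabla_vf=0,\qquad F=\nabla k_A*\rho,\qquad k_A=|x|^{-1}+\tfrac12\kappa_A,\tag{1}$$
$$A=4\varepsilon\dot q.\tag{2}$$
We call (1), (2) the system (VPG). Differentiating $q$ along (1) yields $\dot q=p+\Gamma A$, where, for symmetric trace-free $B$,
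$$B\cdot p=\int\big(4Bv\cdot\nabla U-2v\cdot\nabla\kappa_B*\rho\big)f,\qquad B\cdot\Gamma A=2\int\big(Bv\cdot\nabla\kappa_A*\rho-Av\cdot\nabla\kappa_B*\rho\big)f .$$
The operator $\Gamma$ is skew-symmetric, so (2) is equivalent to $A=4\varepsilon(1-4\varepsilon\Gamma)^{-1}p$. Taking $A=4\varepsilon p$ instead changes $A$ formally by $O(\varepsilon^2)$. It gives the kinetic form of the equations of [4] without their first post-Newtonian terms, which we call (VPG′). In the form above, $p$ does not contain the second derivatives of $U$ that caused the difficulty in [8].

**Theorem 1.** *Let $\varepsilon>0$ and $0\le f_0\in C^1_c(\mathbb R^6)$. Each of (VPG) and (VPG′) has a unique global $C^1$ solution with data $f_0$ whose support is bounded on bounded time intervals. It satisfies*
$$\dot H=-|A|^2/(16\varepsilon).\tag{3}$$
*The kinetic energy is bounded, $\int_0^\infty|A|^2dt<\infty$, and $|v|\le C(1+t)^7$ on the support.*

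For (VPG), (3) is the quadrupole formula $\dot H=-\varepsilon|\dot q|^2$. The remaining results concern (VPG).

Stars are defined as follows. Let $\Phi\in C^1([0,\infty[)$ be strictly convex with $\Phi(0)=\Phi'(0)=0$. Assume $\Phi(s)\ge C^{-1}s^{1+1/k}$ for large $s$ and $\Phi(s)\le Cs^{1+1/k'}$ for small $s$, with $k,k'\in\,]0,\frac32[$. Put
$$\mathcal H(f)=H(f)+\int\Phi(f),\qquad I(m)=\inf\Big\{\mathcal H(f):f\ge0,\ \int f=m\Big\},\qquad I=I(1).$$
We use the following result of Guo and Rein; see [6] and [13, Chapter 2].

**(GR)** *One has $-\infty<I(m)<0$. After translations in $x$, every minimizing sequence has a subsequence that converges weakly to a minimizer, with convergence of the fields in $L^2$. Minimizers are bounded, compactly supported steady states, spherically symmetric about some point.*

Fix $K>0$. We call $f$ *admissible* if $0\le f\le K$, $\int f=2$ and $f(-x,-v)=f(x,v)$. Admissibility is preserved in time. By (3), the *binding energy* $b(t)=2I-\mathcal H(f(t))$ is nondecreasing.

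**Theorem 2.** *For every $\delta>0$ there is $R=R(\delta,\Phi,K)$ with the following property. Let $0<\varepsilon\le1$, and let $f_0\in C_c^1$ be admissible with $b(0)=1/(2a_0)>0$. Then the set*
$$\mathcal U=\Big\{t\ge0:\int_{|x|\le R}\rho(t,x)\,dx\le1\Big\}$$
*is bounded, and*
$$|\mathcal U|\le(1+\delta)\,\frac{5c^5a_0^4}{512}.$$

For two minimizers on a bound Kepler orbit, $a_0$ is the semi-major axis, and all nearby admissible data are covered. The number $5c^5a_0^4/512$ is Peters' lifetime of a circular binary of two unit masses. However wide or eccentric the orbit, the stars therefore come within a fixed distance by about that time. From some time on, most of the mass stays together.

The next result shows that the underlying rate is exact.

**Theorem 3.** *Let $g_0\in C_c^1$ be supported in a fixed ball, with $0\le g_0\le K$, $\int g_0=1$, $\int xg_0=\int vg_0=0$ and $\mathcal H(g_0)\le I+a^{-3}$. Let*
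$$f_0=g_0(x-X_0,v-V_0)+g_0(-x-X_0,-v-V_0),\qquad X_0=(a/2,0,0),\quad V_0=(0,(2a)^{-1/2},0).$$
*Let $X(t)$ and $V(t)$ be the centre and mean velocity of one star, as defined in Lemma 1. As $a\to\infty$, uniformly for $0<\varepsilon\le1$ and $0\le t\le a^{5/2}$, one has $2|X|=a+o(a)$ and*
$$|V|^2-\frac1{2|X|}=-\frac1{2a}-\frac{64}{5c^5a^5}\,t+o(a^{-5/2}).$$

**Remark.** (a) Theorem 2 assumes no closeness to a particular configuration. The symmetry serves to exclude net mass transfer between the stars.

(b) The radius $R$ is not explicit, and we do not describe the final state. We also do not prove a matching lower bound on the total lifetime: Theorem 3 covers a number of revolutions of order $a$. No claim is made about the Einstein equations.

The proof of Theorem 2 runs as follows. A state that has not coalesced consists of two almost stationary stars at a distance $d$, together with debris of mass and energy $O(1/d)$. This is also the size of the orbital energy, so the debris is not negligible. A stream running back and forth between the stars could hold them apart at rest, and then nothing would be radiated. We show that a spherical star cannot reflect particles, and that the field of the debris is too weak to do so. The latter step adapts Serre's compensated integrability [16]; see also Wang [17]. The orbit is then asymptotically Keplerian, and a sharp lower bound for the radiated power follows.

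**Notation.** Unless stated otherwise, $C$ depends only on $\Phi$ and $K$. We write $\alpha=1+|A|$ and $j=\int vf\,dv$. The function $\chi\in C_c^\infty(\mathbb R^3;[0,1])$ equals one for $|x|\le1$ and vanishes for $|x|\ge2$. The measure $f_0\,dx\,dv$ on the set of characteristics is denoted by $\nu$. A subscript $L$ on a density means convolution in $x$ with an even nonnegative mollifier supported in $|x|\le L$.

## 2 Proof of Theorem 2

Existence of solutions is proved in Section 4. Two technical lemmas are deferred to Section 5.

### 2.1 Energy dissipation

The flow of (1) preserves volume, and hence the mass, $\|f\|_\infty$ and $\int\Phi(f)$. Moreover,
$$\dot H=\int\big(\tfrac12v\cdot\nabla\kappa_A*\rho-Av\cdot\nabla U\big)f=-\tfrac14A\cdot p .$$
Since $A\cdot\Gamma A=0$, this is (3) for both systems. For a $C^1$ vector field $\xi(x)$, symmetrization gives
$$\frac d{dt}\int\xi\cdot v\,f=\int v\cdot D\xi\,(v+Av)\,f+\frac12\iint\big(\xi(x)-\xi(y)\big)\cdot\nabla k_A(x-y)\,\rho(x)\rho(y).\tag{4}$$

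### 2.2 Some general estimates

If $0\le f\le K$ has mass $M$ and kinetic energy $T$, then
$$\|\rho\|_r\le CM^{1-\vartheta}T^{3\vartheta/5},\qquad \vartheta=\tfrac52\big(1-\tfrac1r\big),\quad 1\le r\le\tfrac53.\tag{5}$$
We also have $\int U\rho\le C\|\rho\|_{6/5}^2$ and $\|U\|_\infty\le C\|\rho\|_1^{1/6}\|\rho\|_{5/3}^{5/6}$. In particular, for fixed mass, an upper bound on $H$ bounds $T$, and $H$ is bounded below.

For nonnegative $g,h$ put $\mathcal B(g,h)=\iint g(x)h(y)|x-y|^{-2}$. The Hardy–Littlewood–Sobolev inequality gives
$$\mathcal B(g,h)\le C\|g\|_{3/2}\|h\|_{3/2},\qquad \mathcal B(g,h)\le C\|g\|_2\|h\|_{6/5}.\tag{6}$$
Applying Young's inequality on $|x-y|\le4L$ gives
$$\mathcal B(g,h)\le C\mathcal B(g_L,h_L)+CL^{1/5}\|g\|_{3/2}\|h\|_{5/3}.\tag{7}$$

Finally, let $f$ have mass $m\le1$. Then $f(m^{1/3}x,v)$ has mass one, and its value of $\mathcal H$ is at most $m^{-5/3}\mathcal H(f)$. Thus
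$$I(m)\ge m^{5/3}I\ge mI\qquad(m\le1).\tag{8}$$

### 2.3 The structure of a wide binary

**Lemma 1.** *For all sufficiently large $\ell$ and $v_0$ there are $R_0,c_0,C_0>0$ with the following property. Let $f$ be admissible, with $b\ge0$ and $\int_{|x|\le R}\rho\le1$ for some $R\ge R_0$. Then there is a point $X$ with $d:=2|X|\ge R$ and*
$$\int\chi\big((x-X)/\ell\big)(x-X)\rho\,dx=0\tag{9}$$
*for which the following holds.*

*Let the* core *$f^c$ be the restriction of $f$ to $\{|x-X|\le\ell,\ |v|\le v_0\}$, with mass $m$ and mean velocity $V$. Put $g(x,v)=f^c(x+X,v+V)$ and $e=\mathcal H(g)-I(m)\ge0$. Let the* debris *$f^d$ be what remains of $f$ after removing the core and its mirror image. Denote its mass by $\mu$ and its kinetic energy by $T^d$, and let $T^{\rm out}$ be the part of $T^d$ outside the balls $B(\pm X,\ell)$. Then, with $E=|V|^2-1/d$,*
$$\mathcal E:=-b-E+C_0d^{-3}\ \ge\ T^{\rm out}+c_0\big(\mu+T^d-T^{\rm out}+e\big),\tag{10}$$
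$$\int|j_g|\,dx+|q(g)|\le C\sqrt e.\tag{11}$$

**Proof.** As $\mathcal H<0$, the kinetic energy is bounded. Let $\lambda=\ell/8$ and $R_0\ge10\ell$. Two points $x,y$ are separated by a randomly translated grid of cubes of side $\lambda$ with probability at most $C|x-y|/\lambda$. So for some grid the interaction energy between different cubes is at most $C/\lambda$ in modulus.

Each cube has mass $m_i\le1$, because it either lies in $B(0,R)$ or is disjoint from its mirror image. By (8) and $b\ge0$, we have $\sum m_i^{5/3}\ge2-C/\lambda$, while $\sum m_i=2$. Hence exactly two cubes have mass at least $1-C/\lambda$. One of them, with centre $X'$, is not contained in $B(0,R)$.

The map that adds the left side of (9) to $X$ sends $B(X',2\lambda)$ into itself and has Lipschitz constant $O(1/\lambda)$. Let $X$ be its fixed point. All but $C/\ell$ of the mass lies within $\ell/2$ of $\pm X$. Therefore $U\le C\ell^{-1/6}\le|I|/2$ outside $B(\pm X,\ell)$. We take $v_0^2\ge4\|U\|_\infty$.

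Let $W$ be the modulus of the interaction energy of the two cores. Then
$$\mathcal H(f)\ge2\mathcal H(g)+m|V|^2-W+\int\big(\tfrac12|v|^2-U\big)f^d .$$
By (9), $\int(x-X)\rho^c=O(\mu)$, so Taylor expansion gives $W\le1/d+C\mu d^{-2}+Cd^{-3}$. By (8), $2\mathcal H(g)\ge2I+|I|\mu+2e$. Hence
$$-b\ge m|V|^2-\frac1d-\frac C{d^3}+2e+\Big(\frac{|I|}2-\frac C{d^2}\Big)\mu+T^{\rm out}+\frac12(T^d-T^{\rm out}).$$
For large $R_0$ this first gives $\mu+|V|^2\le C/d$, and then (10), since $m=1-\mu/2$.

Replacing $g(x,v)$ by $g(x,v+j_g/\rho_g)$ lowers $\mathcal H$ by $\frac12\int|j_g|^2/\rho_g$, which is therefore at most $e$. For symmetric trace-free $B$ with $|B|=1$, consider $s\mapsto\mathcal H\big(g(\exp(-sB)x,\exp(sB)v)\big)$. This function is at least $I(m)$, has derivative $-\frac12B\cdot q(g)$ at zero, and has bounded second derivative for $|s|\le1$. These two facts prove (11). □

We fix $\ell$ and $v_0$. From (5), (10) and (11),
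$$b+|V|^2+\mathcal E\le\frac Cd,\qquad\int|j|\,dx\le Cd^{-1/2},\qquad\|\rho^d\|_r\le C\mathcal E^{1/r}\quad(1\le r\le\tfrac53).\tag{12}$$

Suppose the lemma applies to a solution at one time. As long as $d\ge4R_0$, the mass in $B(0,R_0)$ is at most $\mu<1$, so the lemma applies at nearby times too. The implicit function theorem then continues $X$ as a $C^1$ function. Differentiating (9) gives
$$|\dot X-V|\le C(|A|+1/d).\tag{13}$$

We also need the shape of the stars. If $d\to\infty$ along a sequence, then $m\to1$ and $\mathcal H(g)\to I$. Apply (GR) after the dilation used for (8). Along a subsequence, the densities $\rho_g$ converge weakly to a density $\rho_*$ of mass one, spherically symmetric about the origin. These densities are uniformly bounded and supported in $B(0,\ell)$, so their fields converge uniformly. By the continuity equation and the bound for $j$ in (12), the same $\rho_*$ serves throughout any time interval on which $\int\alpha\,dt$ is bounded.

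### 2.4 Escape of the debris

Consider a sequence of admissible solutions, numbers $a\to\infty$, and intervals $\mathcal T=[0,Sa^{3/2}]$ with $S$ fixed. Assume that Lemma 1 applies on $\mathcal T$ and that
$$a/C\le d\le Ca,\qquad\int_{\mathcal T}|A|^2dt\le Ca^{-7/2}.\tag{14}$$
In this subsection constants may depend on those in (14) and on the fixed parameters introduced below. For large fixed $\Lambda$ put
$$Z(t)=\{x:\ |x|\le\Lambda a,\ |x\pm X(t)|\ge a/\Lambda\}.$$

**Lemma 2.** $\displaystyle\int_{\mathcal T}\int_{x\in Z(t)}|v|^2f\,dx\,dv\,dt=o(a^{1/2})$.

The bound $O(a^{1/2})$ is immediate from (12).

**Proof.** *Step 1: stopping times.* Fix a small $\eta>0$ and a large $N$. Particles with $|v|<\eta$ contribute at most $C\eta^2a^{1/2}$, with $C$ independent of $\eta$. Call $t_0\in\mathcal T$ *regular* if $t_0+Na/\eta\in\mathcal T$ and
$$\int_{t_0}^{t_0+\tau}|A|^2dt\le a^{-24/5}\tau\qquad(0<\tau\le Na/\eta).\tag{15}$$
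By the maximal inequality, the other times have measure $O(a^{13/10})$ and can be ignored.

Write $F=F^c+G$, where $F^c$ is the Newtonian force of the two cores. Then
$$|F^c|\le C\sum_\pm(1+|x\pm X|)^{-2},\qquad|G|\le C|A|+C\alpha\,\rho^d*|x|^{-2}.$$
For regular $t_0$ and $w\in\{\eta,2\eta,4\eta,\dots\}$, let $J=[t_0,t_0+Na/w]$. Let $\mathcal N$ be the set of characteristics with $x(t_0)\in Z(t_0)$ and $w\le|v(t_0)|<2w$. Then $\nu(\mathcal N)\le C/(aw^2)$.

We *stop* such a characteristic when $\int_{t_0}^t|G|$ reaches $\theta w$. Let $\mathcal G(t_0,w)\subset\mathcal N$ consist of those that are not stopped in $J$.

*Step 2: single trajectories.* There are $\theta>0$ and $C_1$, independent of $N$, $w$ and $t_0$, such that for large $a$ every characteristic in $\mathcal N$ has the following properties on $J$ until it is stopped.

1. Its speed and the total variation of its velocity are at most $C_1w$.
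2. For each $r\ge1$ it spends a time at most $C_1r/w$ within distance $r$ of $\pm X$.
3. For $t\ge t_0+C_1a/w$ it lies in $|x|>\Lambda a$ and has speed between $w/2$ and $3w$.

To prove this, note two consequences of (13) and (15). While the speed is $O(w)$, the total displacement due to $Av$ is $o(1)$. Also, $|X(t)-X(t')|\le Ca^{-1/2}|t-t'|+o(1)$ on $J$.

Call a *flight* a time interval on which $v$ stays within $\gamma w$ of a constant vector with length in $[\frac34w,\frac52w]$. Here $\gamma$ is small and will be fixed shortly. During a flight $\int|F^c|\le C/w$, and the part at distance at least $\varrho$ from $\pm X$ contributes at most $C/(\varrho w)$.

Let $\theta\le\gamma/2$. If $w$ exceeds some $w_*(\gamma)$, the whole motion is one flight. For $\eta\le w\le w_*$, choose $\varrho$ so large that every flight can be continued until the particle enters one of the balls $B(\pm X,\varrho)$.

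Suppose it enters with velocity $v_1$. Take $\theta$ small and $a$ large. On any prescribed bounded time interval, the ensuing motion relative to the star is then uniformly close to an orbit in the field of some $\rho_*$, by the end of Section 2.3. By Lemma 5 this orbit leaves after a bounded time. Outside the ball, its velocities differ from its asymptotic velocities by $O(1/(\varrho w))$.

After a bounded time we can therefore start a new flight outside the ball, within an angle $\pi/4$ of the outward radial direction. Its velocity $v_2$ satisfies
$$\big||v_2|-|v_1|\big|\le C\gamma w,\qquad\angle(v_2,-v_1)\ge\gamma_0-C\gamma .$$
Here $\gamma_0>0$ depends only on $\eta$, and we fix $\gamma\ll\gamma_0$.

The new flight cannot return to the same ball. If it reaches the other ball, it is parallel to the line joining the stars up to an angle $C\gamma$. The third flight then deviates by at least $\gamma_0/2$ from the direction of the first star, and meets neither ball. The motion thus consists of at most three flights and two encounters of bounded duration. Properties 1–3 follow.

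*Step 3: few characteristics are stopped.* Let $\sigma(t)$ be the spatial density of those characteristics in $\mathcal N$ that have not yet been stopped. We claim that, uniformly in regular $t_0$,
$$\int_J\int|G|\sigma\le\frac C{aw^{4/3}}\ \text{ for all }w,\qquad\int_J\int|G|\sigma=o(1/a)\ \text{ for each fixed }w.\tag{16}$$

By (5) and property 1, $\|\sigma\|_{3/2}\le Cw^{-1/3}a^{-2/3}$. By (6), (12) and (15), the terms of $G$ containing $|A|$ contribute $O(w^{-4/3}a^{-12/5})$. Put $L=a^{-19/5}$. For the pair $(\sigma,\rho^d)$, the last term in (7) contributes $O(w^{-4/3}a^{-77/75})$. It remains to bound $\int_J\mathcal B(\sigma_L,\rho^d_L)$.

Let $\sigma'$ be the part of $\sigma$ coming from a subset of $\mathcal N$ of mass $m'$. Apply Lemma 4 with the indicator function of $J$, cut off at the stopping time, as the weight. Property 1 and (15) give
$$\int_J\|\sigma'_L\|_2^2\,dt\le Cm'^{\,4/3}w.\tag{17}$$
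Since $\|\rho^d\|_{6/5}\le Ca^{-5/6}$, we obtain
$$\int_J\mathcal B(\sigma_L,\rho_L^d)\le C(a/w)^{1/2}(aw^2)^{-2/3}w^{1/2}a^{-5/6}=\frac C{aw^{4/3}}.$$
This is the first half of (16).

Now fix $w$ and a small $\zeta>0$ with $N/\zeta$ an integer. Let $\varphi(x)\in[0,1]$ vanish within $\zeta a$ of $\pm X(t_0)$, equal one beyond $2\zeta a$, and satisfy $|\nabla\varphi|\le C/(\zeta a)$. On $J$, the density $h=\varphi\rho$ consists of debris.

Apply Lemma 4 with the weight $\varphi(x(t))1_J(t)$, and put $D=\int_J\|h_L\|_2^2$. By (12) and (15), the quantities in that lemma satisfy $M\le C/a$ and $\Pi\le C/a+\int_J\int|F|h$. Estimating the force as above, we get
$$\Pi\le C/a+Ca^{-5/6}\int_J\|h_L\|_2\le C/a+Ca^{-1/3}D^{1/2}.$$
Thus $D\le Ca^{-4/3}+Ca^{-2/3}D^{1/2}$, so $D\le Ca^{-4/3}$. With (17) and Hölder's inequality,
$$\int_J\mathcal B(\sigma_L,h_L)\le C\int_J\|\sigma_L\|_2\|h_L\|_2^{1/3}\|h\|_1^{2/3}\le C_\zeta\,a^{-11/9}.$$

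The remaining debris $\rho^d-h$ lies within $2\zeta a$ of $\pm X(t_0)$. Its effect on particles farther than $3\zeta a$ from these points is $O_\zeta(a^{-3})$.

For the other particles, divide $J$ into $N/\zeta$ intervals of length $\zeta a/w$. Let $m_i$ be the mass of the characteristics that come within $3\zeta a$ during the $i$-th interval, before being stopped. By properties 1 and 2, each characteristic is counted a bounded number of times. So $\sum m_i\le C/a$, with $C$ independent of $\zeta$. By (17), their contribution is at most
$$C\sum_i(\zeta a)^{1/2}m_i^{2/3}a^{-5/6}\le C\zeta^{1/6}/a .$$
Letting $a\to\infty$ and then $\zeta\to0$ proves (16).

Since $\theta w\,\nu(\mathcal N\setminus\mathcal G)\le\int_J\int|G|\sigma$, dominated convergence in the dyadic sum gives
$$\sum_ww^2\nu(\mathcal N\setminus\mathcal G)=o(1/a),\tag{18}$$
uniformly in regular $t_0$.

*Step 4: the other characteristics leave.* Set $\mathcal G(t_0,w)=\emptyset$ if $t_0$ is not regular. Fix $t\in\mathcal T$ and let $t_0$ range over $[t-Na/w,\,t-C_1a/w]$. By property 3, a given characteristic belongs to $\mathcal G(t_0,w)$ for a set of $t_0$ of diameter at most $C_1a/w$. If this set is nonempty, the particle is debris at time $t$, with speed in $[w/2,3w]$. Hence
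$$\int_{t-Na/w}^{t-C_1a/w}w^2\nu(\mathcal G(t_0,w))\,dt_0\le\frac{4C_1a}w\int_{w/2\le|v|\le3w}|v|^2f^d(t).$$
Integrate in $t$, multiply by $w/a$ and sum over $w$. This gives
$$\sum_w\int w^2\nu(\mathcal G(t_0,w))\,dt_0\le\frac{CC_1}{N-C_1}\,a^{1/2},$$
with $C$ independent of $N$. Combine this with (18), and let $a\to\infty$, $N\to\infty$ and $\eta\to0$ in this order. □

### 2.5 A lower bound for the radiated energy

**Lemma 3.** *For every $\delta\in\,]0,1[$ there is $R$ with the following property. Let $\varepsilon\le1$, and let $f$ be an admissible solution with $b(t)>0$ and $\int_{|x|\le R}\rho(t)\le1$. Then for some $\tau\in[1,b(t)^{-2}]$,*
$$b(t+\tau)-b(t)\ge(1-\delta)\,64\,\varepsilon\,(2b(t))^5\,\tau .$$

**Proof.** Otherwise there is a sequence of counterexamples with $t=0$ and $a:=d(0)\to\infty$. By (10) we may assume $ab(0)\to\beta\in[0,1]$. For every fixed $S>0$ and large $a$,
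$$\int_0^{Sa^{3/2}}|\dot q|^2dt\le(1-\delta)\,64\,(2b(0))^5Sa^{3/2}.\tag{19}$$
In particular $\int|A|^2\le Ca^{-7/2}$ and $\int|A|\le C/a$ on this interval.

Use the time $s=a^{-3/2}t$. By (12) and (13), along a subsequence, $2X/a$ converges locally uniformly to a curve $r(s)\ne0$ on a maximal interval $[0,S_*[$. If $S_*<\infty$, then $r(s)\to0$ as $s\to S_*$. For $S<S_*$, assumption (14) holds, and $2a^{1/2}V$ converges weakly to $\dot r$. From now on, a dot on a limit function denotes $d/ds$.

*The orbit.* On a short $s$-interval apply (4) with $\xi=\varphi(x/a)u$. Here $u$ is a constant vector, and $\varphi\in C_c^\infty$ equals one near $r/2$ and zero near $-r/2$. Then $a^{1/2}\int\xi\cdot vf$ tends weakly to $\frac12u\cdot\dot r$.

Multiply the right side of (4) by $a^2$. The terms containing $A$ tend to zero in $L^1(ds)$, and so does the kinetic term, by Lemma 2. Core–debris pairs contribute $O(\mu)$, since they enter only at distances of order at least $a$. Debris–debris pairs contribute $O(a\|\rho^d\|_{6/5}^2)=O(a^{-2/3})$. The two cores contribute $-u\cdot r/|r|^3+o(1)$. Thus
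$$\ddot r=-2r/|r|^3 .$$
Let $E_*=\frac14|\dot r|^2-1/|r|$ be the conserved energy of this Kepler motion.

*The quadrupole.* Apply (4) with $\xi=\varphi(x/a)Bx$. Here $B=B^\circ$, and $\varphi\in C_c^\infty(\mathbb R^3;[0,1])$ equals one on a ball containing $\pm r([0,S])$. The same estimates give
$$B\cdot q=2\frac d{dt}\int\xi\cdot vf+2\int(1-\varphi(x/a))\,v\cdot Bv\,f+O\Big(|A|+a^{-5/3}+\int_Z|v|^2f\Big).$$
Also, $a^{-1/2}\int\xi\cdot vf$ tends weakly to $\frac12r\cdot B\dot r$. By Lemma 2, $aq$ therefore converges in distributions, along a subsequence, to
$$q_*=\big(\dot r\otimes\dot r-2r\otimes r/|r|^3\big)^\circ+2\Sigma^\circ .\tag{20}$$
Here $\Sigma(s)\ge0$ is a weak limit of $a\int(1-\varphi(x/a))\,v\otimes v\,f$. By (10), (19) and lower semicontinuity,
$$\tfrac12\operatorname{tr}\Sigma\le-E_*-\beta,\qquad\int_0^S|\dot q_*|^2ds\le(1-\delta)\,64\,(2\beta)^5S\quad(S<S_*).\tag{21}$$

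*The contradiction.* If $S_*<\infty$, the orbit is radial and the first term in (20) is unbounded as $s\to S_*$. But (21) bounds both $\Sigma$ and $q_*$. So $S_*=\infty$.

If $E_*=0$, then $\beta=0$, $\Sigma=0$ and $q_*$ is constant. This is impossible, since on a parabolic orbit the first term in (20) is nonzero and tends to zero.

Hence the orbit is a nondegenerate ellipse. Its semi-major axis $\bar a$ satisfies $1/\bar a=-2E_*\ge2\beta$, and its mean angular velocity is $\omega=(2/\bar a^3)^{1/2}$.

Let $\phi$ be the polar angle, and let $n,n'$ be the radial and azimuthal unit vectors. Put
$$P=n\otimes n-n'\otimes n',\qquad P'=n\otimes n'+n'\otimes n .$$
Since $dP'/d\phi=-2P$ and $q_*$ is bounded,
$$-\int_0^S\dot q_*\cdot P'\,ds=2\int\Big(\frac2{|r|}+(\dot r\cdot n')^2-(\dot r\cdot n)^2-2\Sigma\cdot P\Big)d\phi+O(1).$$
Write $1/|r|=(1+\mathsf e\cos\phi)/\mathsf p$, where $\mathsf p\le\bar a$. Then
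$$(\dot r\cdot n')^2=2(1+\mathsf e\cos\phi)^2/\mathsf p,\qquad(\dot r\cdot n)^2=2\mathsf e^2\sin^2\phi/\mathsf p .$$
So the first three terms of the integrand have $\phi$-average $4/\mathsf p\ge4/\bar a$. By (21), $2\Sigma\cdot P\le2/\bar a-4\beta$. As $|P'|^2=2$, the Cauchy–Schwarz inequality yields
$$\liminf_{S\to\infty}\frac1S\int_0^S|\dot q_*|^2ds\ge2\omega^2\Big(\frac2{\bar a}+4\beta\Big)^2 .$$
The right side is positive and at least $64(2\beta)^5$. This contradicts (21). □

### 2.6 Proof of Theorem 2 (completed)

Take $R$ from Lemma 3. The set $\mathcal U$ is closed. Let $t_1=\min\mathcal U$, let $\tau_i$ be given by Lemma 3 at $t_i$, and let $t_{i+1}=\min(\mathcal U\cap[t_i+\tau_i,\infty[)$, as long as these sets are nonempty. Put
$$b_i=b(t_i),\qquad\Delta_i=(1-\delta)\,64\,\varepsilon\,(2b_i)^5\tau_i .$$
By (12), $b_i\le C/R$. After enlarging $R$ we thus have $\Delta_i\le2048\,b_i^3\le\delta b_i$. The intervals $[b_i,b_i+\Delta_i[$ are disjoint. Therefore
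$$\frac{1-\delta}{(1+\delta)^5}\sum_i\tau_i\le\int_{b(0)}^\infty\frac{db}{64\varepsilon(2b)^5}=\frac{a_0^4}{512\,\varepsilon}.$$
Since $\tau_i\ge1$, there are finitely many intervals $[t_i,t_i+\tau_i]$, and they cover $\mathcal U$. Renaming $\delta$ proves the theorem. □

## 3 Proof of Theorem 3

Choose $\ell$ and $v_0$ large compared with the support of $g_0$. Then $X(0)=X_0$, $V(0)=V_0$, $b(0)=1/(2a)+O(a^{-3})$ and $\mathcal E(0)=O(a^{-3})$. Let $T\le a^{5/2}$ be maximal such that
$$|d-a|\le a/2,\qquad\bar{\mathcal E}:=\sup_{[0,T]}\mathcal E\le a^{-9/4}$$
on $[0,T]$. By (3) and (12), $\int_0^T|A|\le Ca^{3/4}$.

Put $\varrho=a^{5/4}$. Let $\psi$ be smooth and convex, with bounded gradient and Hessian. We require $\psi=0$ for $|x|\le\frac12$ and $D^2\psi>0$ for $1\le|x|\le2$. Identity (4) with $\xi=(\nabla\psi)(x/\varrho)$, together with (10) and (12), gives
$$\int_0^T\int_{\varrho\le|x|\le2\varrho}|v|^2f\le C\bar{\mathcal E}\big(\varrho+T/\varrho+T\bar{\mathcal E}^{2/3}+a^{3/4}\big)\le Ca^{5/4}\bar{\mathcal E}.\tag{22}$$

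Let $\mathsf Rx=(-x_2,x_1,0)$. For $\xi=\mathsf Rx$, the right side of (4) equals $-\varepsilon\,\dot q\cdot[\mathsf R,q]$. For $\xi=\chi(x/\varrho)\mathsf Rx$, the additional terms are bounded after time integration by $Ca^{5/4}\bar{\mathcal E}$, using (22).

For the latter field, (9)–(11) show that $\int\xi\cdot vf=\mathcal L+O(\sqrt{\mathcal E}+\varrho\mathcal E)$. Here $\mathcal L=2\mathsf RX\cdot V$ is the orbital angular momentum, with initial value $\mathcal L_0=\sqrt{a/2}$. Hence
$$\mathcal L(t)-\mathcal L_0=-\varepsilon\int_0^t\dot q\cdot[\mathsf R,q]\,dt'+O\big(\bar{\mathcal E}^{1/2}+a^{5/4}\bar{\mathcal E}\big).\tag{23}$$
By (10) and (11), with $n=X/|X|$,
$$q=(4V\otimes V-2n\otimes n/d)^\circ+o(1/a).$$
So $|q|\le C/a$. As $\varepsilon\int_0^T|\dot q|^2\le C/a$, (23) gives $\mathcal L=\mathcal L_0+o(1)$.

On the other hand,
$$-\frac1{4\mathcal L^2}\le\frac{\mathcal L^2}{d^2}-\frac1d\le E\le-\frac1{2a}+Ca^{-3}.\tag{24}$$
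The two outer expressions agree to leading order. This forces $d=a+o(a)$, and it forces $(X,V)$ to be asymptotically in circular motion in the plane $x_3=0$. With $\Omega=\sqrt2\,a^{-3/2}$ we obtain
$$\Omega\,|[\mathsf R,q]|=(8+o(1))\,a^{-5/2}.$$
By the mean value theorem, (24) also gives
$$E+\frac1{2a}\ge-(1+o(1))\,\Omega\,|\mathcal L-\mathcal L_0| .$$

Define $y,z\ge0$ by
$$y^2=\varepsilon\int_0^t|\dot q|^2=b(t)-b(0),\qquad z^2=64\varepsilon a^{-5}t .$$
Inserting the last estimates and (23) into the definition of $\mathcal E$ yields
$$0\le\mathcal E(t)\le-y^2+(1+o(1))\,yz+C\big(a^{-3/2}\bar{\mathcal E}^{1/2}+a^{-1/4}\bar{\mathcal E}+a^{-3}\big).$$
It follows first that $\bar{\mathcal E}\le Ca^{-5/2}$, so $T=a^{5/2}$. It then follows that $\mathcal E+y(y-z)\le o(a^{-5/2})$.

Now apply Lemma 3 on successive intervals, each of length at most $Ca^2$. This gives $y^2\ge z^2-o(a^{-5/2})$. Consequently $y^2=z^2+o(a^{-5/2})$ and $\mathcal E=o(a^{-5/2})$. The claim follows from $E=-b-\mathcal E+C_0d^{-3}$. □

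## 4 Existence of solutions

Here constants may depend on $f_0$ and $\varepsilon$.

### 4.1 Local existence

We use the iteration of Batt [1]; see also [13, Chapter 1]. Define $f^{n+1}$ by (1), with $A$ and $F$ computed from $f^n$.

If the speeds are at most $P\ge1$, then $\rho\le CP^3$ and $\rho*|x|^{-2}\le CP^2$. In both systems $|A|\le4\varepsilon|p|\le CP^3$, and so $\|F\|_\infty\le CP^5$. The supports of the iterates thus remain bounded on a time interval that depends only on the initial value of $P$, the mass and $\|f_0\|_\infty$.

The kernel $k_A$ is homogeneous of degree $-1$ and smooth away from zero. Hence the usual estimate
$$\|\nabla F\|_\infty\le C(P)\big(1+\log_+\|\nabla\rho\|_\infty\big)$$
holds, and it bounds $\nabla f^n$ uniformly on that interval.

On functions with a common bound and support, $A$ and $F$ depend Lipschitz continuously on $f$ in the supremum norm. This gives uniform convergence of the iterates, and uniqueness. By interpolation $\nabla F^n$ converges as well, so the limit is $C^1$. The solution continues as long as its velocity support stays bounded.

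### 4.2 Global existence of solutions

By (3) and Section 2.2, the kinetic energy is bounded and $\int_0^T\alpha^2\le C(1+T)$ on any interval of existence $[0,T]$. We estimate velocity increments in the spirit of [12, 14]. The matrix $1+A$ may be singular, so trajectories need not separate at the usual rate. We use only that its trace is three, which leaves one direction of dispersion.

Let $P$ be the largest speed on the support during $[0,T]$; we may assume it is large. Put $\delta=P^{-3/2}$. Divide $[0,T]$ into at most $C(1+T)/\delta$ intervals $J$ with $\int_J\alpha^2\le\delta$. Let $\Delta$ be the supremum of $\int_J|F|$ over characteristics in the support. We show that
$$\Delta\le CP^{-2/3}\log^3P.\tag{25}$$
By continuity it suffices to do so assuming $\Delta\le P^{-1/2}$.

Fix a characteristic $x_*(t)$. Group the particles according to the dyadic size $u\in[1,2P]$ of their speed at the beginning of $J$, putting all speeds below one into the first group. The group $u$ has mass at most $Cu^{-2}$, and speeds at most $2u$ on $J$. For dyadic $L\le1$, let
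$$N_{u,L}=\int_J\alpha(t)\,\nu\{\text{group }u:\ |x(t)-x_*(t)|\le L\}\,dt .$$
Clearly $N_{u,L}\le C\delta L^3u^3$.

Suppose a particle is within $L$ of $x_*$ at two times $t$ and $t'$. Its relative velocity $w$ at time $t$ then satisfies
$$\Big|\Big(\int_t^{t'}(1+A)\Big)w\Big|\le2L+2\Delta\Big|\int_t^{t'}\alpha\Big| .$$
The symmetric matrix on the left has an eigenvalue of modulus at least $|t-t'|$. So $w$ lies in a slab of width $C(L/|t-t'|+\Delta\,\mathcal M\alpha(t))$, where $\mathcal M\alpha$ is the maximal function of $\alpha1_J$. The mass of such particles in the group $u$ is at most
$$CL^3u^2\big(\min\{u,L/|t-t'|\}+\Delta\,\mathcal M\alpha(t)\big).$$
Apply the Cauchy–Schwarz inequality with respect to $\nu$, followed by Young's inequality and the $L^2$ maximal inequality in time. This gives
$$N_{u,L}^2\le CL^3\big(L\delta\log(2P/L)+\Delta\delta^2\big).$$

Now
$$\int_J|F(t,x_*(t))|\,dt\le C\delta+C\sum_{u,L}L^{-2}N_{u,L}.$$
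For $L\le P^{-13/6}$, the first bound for $N_{u,L}$ sums to $CP^{-2/3}$. There are $O(\log^2P)$ other terms. By the second bound, each is at most $C(P^{-3/4}\log^{1/2}P+P^{-2/3})$. This proves (25).

Summing over the intervals $J$ gives $P\le C+C(1+T)P^{5/6}\log^3P$. Hence $P\le C(1+T)^7$, and Theorem 1 follows. □

## 5 Some technical lemmas

For $A=0$, the first lemma follows from Serre's inequality [16], which Wang [17] has used to bound $\rho$ in $L^2_{t,x}$. We adapt Serre's transport proof, because $A$ need not have bounded variation in time.

**Lemma 4.** *Let $f\le K$ solve (1). Assign measurably to each characteristic a weight $\vartheta(t)\in[0,1]$ of bounded variation, vanishing outside a common bounded interval. Let $\sigma$ be the spatial density of the weighted particles, and put*
$$M=\int\operatorname{Var}(\vartheta)\,d\nu,\qquad\Pi=\int\operatorname{Var}(\vartheta v)\,d\nu+\frac1L\int|A|^2\int\vartheta|v|^2\,d\nu\,dt .$$
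*Then $\int\|\sigma_L\|_2^2\,dt\le CM^{1/3}\Pi$.*

**Proof.** Let $0\le\varphi\in C_c(\mathbb R^4)$ with $\int\varphi^4=1$, and let $\lambda>0$. Transport $\varphi^4$ to the uniform probability measure on the box $[-\lambda^3,\lambda^3]\times[-\lambda^{-1},\lambda^{-1}]^3$. By the theorems of Brenier and McCann [5, 9], there is a convex function on $\mathbb R^4$ with gradient in this box whose Alexandrov Hessian has determinant at least $\varphi^4$ almost everywhere.

Mollify this function at scale $L$ in $x$, and at a scale that will tend to zero in $t$. Call the result $\Psi$. Then $|D_x^2\Psi|\le C/(\lambda L)$. By concavity of $\det^{1/4}$, the function $(\det D^2\Psi)^{1/4}$ is at least the corresponding mollification of $\varphi$.

Write $\hat v=(1,v)$. Integration by parts along a characteristic gives
$$\int\vartheta\,D^2\Psi\big(\hat v+(0,Av),\hat v\big)\,dt\le\lambda^3\operatorname{Var}(\vartheta)+C\lambda^{-1}\operatorname{Var}(\vartheta v).$$
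By convexity, the bilinear expression on the left is at least $\frac12D^2\Psi(\hat v,\hat v)-C|A|^2|v|^2/(\lambda L)$.

For a positive definite form $Q$ on $\mathbb R^4$, write $Q(\hat v,\hat v)=Q_0+Q'(v-v',v-v')$. Then $\det Q=Q_0\det Q'$. If $0\le h\le K$ and $\int h\,dv=\sigma$, it follows that
$$\int Q(\hat v,\hat v)h\,dv\ge Q_0\sigma+C^{-1}(\det Q')^{1/3}\sigma^{5/3}\ge C^{-1}(\det Q)^{1/4}\sigma^{3/2}.$$
The outer inequality extends to semidefinite forms by continuity.

Integrate over the characteristics, remove the mollification in $t$, and use Jensen's inequality. This gives
$$\iint\varphi\,\sigma_L^{3/2}\,dx\,dt\le C(\lambda^3M+\lambda^{-1}\Pi).$$
Optimizing in $\lambda$ and taking the supremum over $\varphi$ yields $\big(\iint\sigma_L^2\big)^{3/4}\le CM^{1/4}\Pi^{3/4}$. □

**Lemma 5.** *Let $\rho_*\ge0$ be bounded, compactly supported and spherically symmetric, with $U_*=|x|^{-1}*\rho_*\le C_2$. Every solution of $\ddot x=\nabla U_*$ with energy $e_*>0$ satisfies $\frac{d^2}{dt^2}|x|^2\ge4e_*$. Its asymptotic velocities $v_\pm$ have equal length. The angle between $v_+$ and $-v_-$ is bounded below by a positive nondecreasing function of $e_*/C_2$.*

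**Proof.** Let $m_*(r)$ be the mass within radius $r$. The first claim follows from $U_*\ge m_*(|x|)/|x|$. An orbit with zero angular momentum passes straight through the centre, so the angle is $\pi$.

Otherwise let $h>0$ be the angular momentum and $1/u_*$ the distance of closest approach. Let $W(u)$ be the value of $U_*$ at radius $1/u$. Since $W'(u)=m_*(1/u)$, the function $W$ is increasing and concave, with $W(0)=0$. Also $h^2u_*^2=2e_*+2W(u_*)$. Put $\gamma=e_*/(e_*+C_2)$. For $u=yu_*$ with $0\le y\le1$, we obtain
$$(1-y)(y+\gamma)\le\frac{2e_*+2W(u)-h^2u^2}{h^2u_*^2}\le1-y^2 .$$
The total polar angle swept out by the orbit therefore lies between $\pi$ and
$$2\int_0^1\frac{dy}{\sqrt{(1-y)(y+\gamma)}} .$$
This expression equals $2\pi$ at $\gamma=0$ and is strictly decreasing in $\gamma$. The angle between $v_+$ and $-v_-$ is $2\pi$ minus the swept angle. □
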